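\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\lara}[1]{\langle #1\rangle}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The optimal Gevrey index for hyperbolic systems]
{The optimal Gevrey index for hyperbolic systems with H\"older
coefficients and H\"older characteristics}
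\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Gevrey threshold for weakly hyperbolic $m\times m$ systems
whose principal part is of class $C^\kappa$ in time and whose eigenvalues are
of class $C^\alpha$ in time. It equals $1+\min\{\alpha,\kappa/(m-1)\}$, and we
also find its exact value when the multiplicities are at most $r$, for every
$2\le r\le m$. In particular, the theorem of Garetto and Ruzhansky \cite{GR17}
holds without their uniform condition on the eigenvalues, and with Lipschitz
instead of $C^{m-1}$ coefficients. The same threshold is valid when the
coefficients also depend on $x$. Examples show that it is optimal for all
values of the parameters.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{CP}
\begin{split}
D_tu-A(t,D_x)u-B(t)u&=0,\qquad t\in[0,T],\ x\in\R^n,\\
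u|_{t=0}&=g_0,
\end{split}
\end{equation}
where $D=-i\partial$, $A(t,\xi)=\sum_{j=1}^nA_j(t)\xi_j$, and $A_j$, $B$ are
continuous complex $m\times m$ matrices. We fix $\kappa,\alpha\in(0,1]$ and an
integer $2\le r\le m$, and make the following assumptions.
\begin{itemize}
\item[(H1)] $|A(t,\xi)-A(t',\xi)|\le C|t-t'|^\kappa|\xi|$.
\item[(H2)] The eigenvalues $\lambda_1\le\dots\le\lambda_m$ of $A(t,\xi)$ are
real, and
\[
|\lambda_j(t,\xi)-\lambda_j(t',\xi)|\le C|t-t'|^\alpha|\xi|.
\]
\item[(H3)] The multiplicities are at most $r$: there is $c>0$ such that
$\lambda_{j+r}-\lambda_j\ge c|\xi|$ for $1\le j\le m-r$.
\end{itemize}
Condition (H3) is empty if $r=m$, so this choice is always available.

The link between the time regularity of the coefficients and the admissible
Gevrey classes $\gamma^s$ goes back to \cite{CDGS79}. For regular coefficients,
well-posedness holds when $s<1+1/(r-1)$, by Bronshtein \cite{Bro80}; see
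\cite{Kaj83} for systems. Weakly hyperbolic scalar equations with H\"older
coefficients were treated in \cite{CJS83,Nis83,OT86}. For systems with
$C^\kappa$ coefficients, the work of D'Ancona, Kinoshita and Spagnolo
\cite{DKS04} (for $m=2,3$), of Yuzawa \cite{Yuz05}, and of Kajitani and Yuzawa
\cite{KY06} (with dependence on $x$) leads to the range
\begin{equation}\label{KY}
s<1+\frac{\kappa}{r}.
\end{equation}
Colombini, Nishitani and Rauch \cite{CNR19} gave an energy method for systems
depending on $(t,x)$, with indices expressed through the block structure of $A$.

These results do not exploit additional regularity of the eigenvalues. That was
done by Garetto and Ruzhansky \cite{GR17}, following the scalar results of
\cite{CK02,GR12}. They reached the range
\begin{equation}\label{GR}
s<1+\min\Big\{\alpha,\frac1{m-1}\Big\},
\end{equation}
assuming that $A$ and $B$ are of class $C^{m-1}$ and that all the gaps between
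eigenvalues are comparable:
\begin{equation}\label{unif}
|\lambda_i-\lambda_j|\le c|\lambda_k-\lambda_{k-1}|\quad\text{for all }i,j,k.
\end{equation}
Condition \eqref{unif} means in particular that two eigenvalues can meet only
where all of them do. Larger ranges are known for smoother systems with further
structure, such as Levi conditions \cite{GJ17} or uniform diagonalisability
\cite{CM18}.

We show that the exact threshold under (H1)--(H3) is
\begin{equation}\label{s0}
s_0=1+\min\Big\{\alpha,\frac\kappa\nu\Big\},\qquad
\nu=\max\Big\{r-1,\ \min\Big\{r,\frac m2\Big\}-\kappa\Big\}.
\end{equation}
Two cases are worth singling out:
\[
s_0=1+\min\Big\{\alpha,\frac{\kappa}{m-1}\Big\}\ \text{ if }r=m,
\qquad
s_0=1+\min\Big\{\alpha,\frac{1}{r-1}\Big\}\ \text{ if }\kappa=1.
\]

The idea is to take as new unknowns all the partial products of the factors
$A-\lambda_j$ applied to $\widehat u$, suitably weighted, with the matrix and
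its eigenvalues regularised separately. This gives a larger system with a real
diagonal principal part. We never divide by a small difference of eigenvalues
and never differentiate the equation, which is why neither \eqref{unif} nor
$C^{m-1}$ regularity is needed. Energies made of partial products are classical:
see Peyser \cite{Pey63}, the quasi-symmetrisers of \cite{Jan89,DS98}, and the
approximate symmetrisers of Colombini and M\'etivier \cite{CM18}. The
regularisation of the eigenvalues is taken from \cite{CK02,GR12,GR17}. The index
\eqref{s0} comes from two further observations. The error made in regularising
$A$ always carries an extra factor $A-\lambda_j$. Separated groups of
eigenvalues can be decoupled, on a shorter time scale, with an off-diagonal
error.

Recall that $f\in\gamma^s(\R^n)$, respectively $f\in\gamma^{(s)}(\R^n)$, if on
each compact set $\sup_{x,\beta}|\partial^\beta f(x)|h^{-|\beta|}\beta!^{-s}$
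is finite for some, respectively for every, $h>0$. We take $s>1$; for the
analytic case see \cite{Jan84}. Our main result is the following.

\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H3)} and let $1<s<s_0$. For every $g_0\in\gamma^s(\R^n)^m$
there is exactly one solution $u\in C^1([0,T],\gamma^s(\R^n)^m)$ of \eqref{CP}.
\end{theorem}

The endpoint is reached in the Beurling classes $\gamma^{(s)}$ and in the spaces
of ultradistributions $\mathcal D'_{(s)}=(\gamma_c^{(s)})'$.

\begin{theorem}\label{thm2}
Assume {\rm(H1)--(H3)}, let $1<s\le s_0$, and let $\mathcal X$ be
$\gamma^{(s)}(\R^n)^m$ or $\mathcal D'_{(s)}(\R^n)^m$. For every
$g_0\in\mathcal X$ there is exactly one solution $u\in C^1([0,T],\mathcal X)$
of \eqref{CP}.
\end{theorem}

The threshold does not change if the coefficients depend on $x$. For fixed $s$
and $\rho\in\R$, let $H_\rho$ be the Hilbert space with norm
$\|e^{\rho\lara{D}^{1/s}}u\|_{L^2(\R^n)^m}$. Every compactly supported element
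of $\gamma^s(\R^n)^m$ lies in some $H_\rho$ with $\rho>0$.

\begin{theorem}\label{thm3}
Let $1<s<s_0$ and $L=D_t-\sum_jA_j(t,x)D_{x_j}-B(t,x)$. Suppose that the
coefficients are continuous on $[0,T]\times\R^n$, that
\[
|\partial_x^\beta A_j(t,x)|+|\partial_x^\beta B(t,x)|
\le C_0^{|\beta|+1}\beta!^s\quad\text{for all }\beta,
\]
and that {\rm(H1)--(H3)} hold uniformly in $x$. Let $\rho>0$, $g_0\in H_\rho$
and $f\in C([0,T],H_\rho)$. Then the problem $Lu=f$, $u|_{t=0}=g_0$ has exactly
one solution in $\bigcup_{\rho'>0}C^1([0,T],H_{\rho'})$.
\end{theorem}

Finally, $s_0$ cannot be increased. The condition $\alpha\ge\kappa/r$ below is
no restriction, see Remark \ref{rem1}.

\begin{theorem}\label{thm4}
Let $2\le r\le m$, $0<\kappa\le1$ and $\kappa/r\le\alpha\le1$. There are a
system \eqref{CP} with $n=1$, $T=1$ and $B=0$ satisfying {\rm(H1)--(H3)}, and a
datum $g_0\in\bigcap_{s>s_0}\gamma^{(s)}(\R)^m$, for which there is no solution
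in $C^1([0,T'],\mathcal D'_{(s)}(\R)^m)$ for any $s>s_0$ and any $0<T'\le1$. If
$r=m$, the system can be chosen real and satisfying \eqref{unif}.
\end{theorem}

We make no claim about the single Roumieu class $\gamma^{s_0}$.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec2}

We extend the coefficients to $t\in\R$ by their values at $0$ and $T$, and set
\[
\jx=(1+|\xi|^2)^{1/2},\qquad \omega=\xi/\jx,\qquad d=\min\{2r,m\},
\]
\[
\sigma_0=1/s_0\ge1/2,\qquad \delta=\jx^{-\sigma_0},\qquad
\eps_0=\jx^{\sigma_0-1}=\delta^{s_0-1}.
\]
By \eqref{s0} we have $s_0-1\le\alpha$, $(r-1)(s_0-1)\le\kappa\le1$, and
$1-\sigma_0\le\kappa/(\nu+\kappa)\le2\kappa/d$. Hence
\begin{equation}\label{scales}
\delta^{-1}=\eps_0\jx,\qquad \delta^\alpha\le\eps_0,\qquad
\delta\le\delta^\kappa\le\eps_0^{r-1},\qquad \jx^{-\kappa}\le\eps_0^{d/2}.
\end{equation}
We use one more parameter $\eps$, which in this section equals $\eps_0$. We
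keep the two letters apart because they will differ in Section \ref{sec3}.

\subsection{Clusters and regularisation}\label{ssec-cl}

A reader interested only in $r=m$ may take, in what follows, the single cluster
$I=\{1,\dots,m\}$, for which all the projections are the identity.

Let $\pi$ run over the partitions of $\{1,\dots,m\}$ into intervals of at most
$r$ elements, called clusters. By (H3) there is $g>0$ such that, for
$|\omega|\ge1/2$, any $r$ consecutive gaps
$\lambda_{j+1}(t,\omega)-\lambda_j(t,\omega)$ include one larger than $3g$.
Cutting at such gaps, we find at each point a partition $\pi$ whose clusters of
eigenvalues are more than $3g$ apart. For a large constant $R$, let
$\Omega_\pi$ be the set of $(t,\xi)$ with $|\xi|>R$ and
\[
|\lambda_i(t,\omega)-\lambda_j(t,\omega)|>g
\quad\text{whenever $i,j$ lie in different clusters of $\pi$}.
\]
The eigenvalues are uniformly continuous for $|\omega|\le2$. By mollifying
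characteristic functions in $(t,\omega)$ at a small fixed scale and cutting off
small $|\xi|$, we obtain functions $0\le\chi_\pi,\tilde\chi_\pi\le1$ supported
in $\Omega_\pi$ such that
\[
\tilde\chi_\pi\chi_\pi=\chi_\pi,\qquad
\sum_\pi\chi_\pi=1\ \text{ for }|\xi|\ge3R.
\]
These functions and their $t$-derivatives are bounded in the symbol class
$S^0_{1,0}$.

Let $(t,\xi)\in\Omega_\pi$ and $I\in\pi$. Take the contour at distance $g/2$
from the segment spanned by the $\lambda_j(t,\omega)$, $j\in I$. By Cramer's
rule the resolvent of $A(t,\omega)$ is uniformly bounded on it. So the Riesz
projection
\[
\Pi_I(M)=\frac1{2\pi i}\oint(\tau-M)^{-1}d\tau
\]
is a bounded holomorphic function of the matrix $M$ in a ball of fixed radius
around $A(t,\omega)$, and $\sum_{I\in\pi}\Pi_I(M)=\Id$.

Let $\varphi\in C_c^\infty(-1,1)$ be nonnegative with integral $1$, and let
$\varphi_\delta(t)=\delta^{-1}\varphi(t/\delta)$. With convolutions taken in
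$t$, put
\begin{equation}\label{def-a}
a=A(t,\omega),\qquad \mu_j=\lambda_j(\cdot,\omega)*\varphi_\delta,
\end{equation}
\begin{equation}\label{def-b}
b=a*\varphi_\delta,\quad \Pi=\Pi_I(a),\quad \Pi^\flat=\Pi_I(b),\quad
P=P_I=\Pi_I(a*\varphi_{1/\jx}).
\end{equation}
For $R$ large these projections are defined on $\Omega_\pi$, and
$|\Pi^\flat-P|\le1/2$. For $J\subset I$ we set
\[
q_J(\tau)=\prod_{j\in I\setminus J}(\tau-\mu_j).
\]

\begin{proposition}\label{prop-reg}
On $\Omega_\pi$, for each $I\in\pi$, we have:
\begin{itemize}
\item[(i)] $a,b,\Pi,\Pi^\flat,P,\mu_j$ are $O(1)$, and
$\partial_t\mu_j=O(\eps\delta^{-1})$;
\item[(ii)] $b-a$ and $\Pi^\flat-\Pi$ are $O(\eps_0^{r-1})$, while
$\partial_tb$ and $\partial_t\Pi^\flat$ are $O(\eps_0^{r-1}\delta^{-1})$;
\item[(iii)] $P-\Pi=O(\eps_0^{d/2})$ and $\partial_tP=O(\eps_0^{d/2}\jx)$;
\item[(iv)] there are scalars $c_J=O(1)$ such that
\[
q_\emptyset(a)\Pi=\sum_{\emptyset\ne J\subset I}c_J\,\eps^{|J|}q_J(a)\Pi .
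\]
\end{itemize}
\end{proposition}

\begin{proof}
If $F$ is H\"older of exponent $\beta\le1$, then $F*\varphi_h-F=O(h^\beta)$ and
$\partial_t(F*\varphi_h)=O(h^{\beta-1})$. Together with \eqref{scales} and the
holomorphy of $\Pi_I$, this gives (i)--(iii), and also
$\mu_j-\lambda_j=O(\eps)$, where $\lambda_j=\lambda_j(t,\omega)$. The
Cayley--Hamilton theorem on the range of $\Pi$ gives
\[
0=\prod_{j\in I}(a-\lambda_j)\Pi
=\sum_{J\subset I}\Big(\prod_{j\in J}(\mu_j-\lambda_j)\Big)q_J(a)\Pi ,
\]
which is (iv) with $c_J=-\eps^{-|J|}\prod_{j\in J}(\mu_j-\lambda_j)$.
\end{proof}

\subsection{Reduction to a system with real diagonal principal part}

For $I\in\pi$ and $\emptyset\ne J\subset I$ define
\[
X_J=\eps^{|J|-|I|}q_J(b)\Pi^\flat,\qquad
W_{\pi,J}=\chi_\pi\,\eps^{(|I|-r)/2}X_JP_I .
\]
Let $W$ be the rectangular matrix with $m$ columns obtained by stacking all the
blocks $W_{\pi,J}$ and the additional block $W_0=\jx^{-1}\Id$. Let $\cM$ be the
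real diagonal matrix which multiplies $W_{\pi,J}$ by $\mu_{\min J}$ and $W_0$
by $0$.

\begin{proposition}\label{prop-red}
We have $W=O(\jx^{\sigma_0})$, and there is a matrix $\cN=O(1)$ with
$\cN W=\Id$. Moreover,
\begin{equation}\label{key}
\partial_tW+i\jx Wa=\big(i\jx\cM+i\eps\jx\,\cC+\cR\big)W,
\end{equation}
where $\cR=O(\jx^{\sigma_0})$ and each block of $\cC$ is $0$, $\Id$ or
$\tilde\chi_\pi c_J\Id$.
\end{proposition}

\begin{proof}
We use only Proposition \ref{prop-reg}, the relations \eqref{scales}, and the
facts that $\eps$ does not depend on $t$, $\eps\le1$ and $\eps_0=O(\eps)$.

Fix $I\in\pi$ and write $k=|I|\le r$. Since $X_J=O(\eps^{1-k})$, we have
$W=O(\eps^{1-r})=O(\delta^{-1})$. Since
$X_IP=\Pi^\flat P=(\Id+\Pi^\flat-P)P$, we have
\begin{equation}\label{PW}
\chi_\pi\,\eps^{(k-r)/2}P_I=(\Id+\Pi^\flat-P)^{-1}W_{\pi,I}.
\end{equation}
The matrix $\cN$ is obtained by inserting \eqref{PW} in the identity
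\[
\Id=\sum_\pi\sum_{I\in\pi}\chi_\pi P_I+\Big(1-\sum_\pi\chi_\pi\Big)\jx W_0 .
\]

To prove \eqref{key}, fix $\emptyset\neq J\subset I$, and put $j=\min J$ and
$Z=\partial_tP+i\jx[P,a]$. Then
\begin{equation}\label{three}
\partial_t(X_JP)+i\jx X_JP(a-\mu_j)
=(\partial_tX_J)P+i\jx X_J(a-\mu_j)P+X_JZ.
\end{equation}
We examine the three terms on the right.

\emph{First term.} By (i) and (ii),
\begin{equation}\label{t1}
\begin{split}
\partial_tX_J&=-\sum_{l\in I\setminus J}\eps^{-1}(\partial_t\mu_l)X_{J\cup\{l\}}
+O(\eps^{1-k}\eps_0^{r-1}\delta^{-1})\\
&=\sum_{l\in I\setminus J}O(\delta^{-1})X_{J\cup\{l\}}+O(\delta^{-1}).
\end{split}
\end{equation}

\emph{Second term.} For every $J'\subset I$ let
$V_{J'}=\eps^{|J'|-k}q_{J'}(a)\Pi$, and define
$X_\emptyset=\sum_{\emptyset\ne J'\subset I}c_{J'}X_{J'}$. For nonempty $J'$,
(ii) and $r\ge2$ give
\begin{equation}\label{XV}
X_{J'}-V_{J'}=O(\eps^{1-k}\eps_0^{r-1})=O(\eps_0/\eps).
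\end{equation}
By (iv), this holds for $J'=\emptyset$ too. We have the exact identities
\[
V_J(a-\mu_j)=\eps V_{J\setminus\{j\}},\qquad
(a-\mu_j)\Pi=\eps V_{I\setminus\{j\}}.
\]
Write $P=\Pi P+(P-\Pi)P$. The second identity, \eqref{XV}, (iii) and $d\ge2$
give
\[
(a-\mu_j)P=\eps X_{I\setminus\{j\}}P+O(\eps_0)P.
\]
Therefore
\begin{equation}\label{t2}
\begin{split}
X_J(a-\mu_j)P&=\eps V_{J\setminus\{j\}}P+(X_J-V_J)(a-\mu_j)P\\
&=\eps X_{J\setminus\{j\}}P+O(\eps_0)X_{I\setminus\{j\}}P+O(\eps_0)P.
\end{split}
\end{equation}

\emph{Third term.} As $[\Pi,a]=0$, (iii) gives $Z=O(\eps_0^{d/2}\jx)$. As
$P^2=P$, we have $PZP=0$, and so
\[
Z=(\Id-P)ZP+\sum_{I'\in\pi,\ I'\ne I}ZP_{I'} .
\]
From $V_J=V_J\Pi$ we get
\[
X_J(\Id-P)=V_J(\Pi-P)+(X_J-V_J)(\Id-P)=O(\eps^{1-k}\eps_0^{d/2})+O(1).
\]
Since $d\ge k$ and $d\ge2$, it follows that
$X_J(\Id-P)Z=O(\eps_0\jx)=O(\delta^{-1})$. If $I'\ne I$ and $k'=|I'|$, then
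$2\le k+k'\le d$, and hence
\[
\eps^{(k-k')/2}X_JZ=O\big(\eps^{1-(k+k')/2}\eps_0^{d/2}\jx\big)=O(\delta^{-1}).
\]
Altogether,
\begin{equation}\label{t3}
\eps^{(k-r)/2}X_JZ=\sum_{I'\in\pi}O(\delta^{-1})\,\eps^{(|I'|-r)/2}P_{I'} .
\end{equation}

Now multiply \eqref{three} by $\chi_\pi\eps^{(k-r)/2}$ and use \eqref{t1},
\eqref{t2}, \eqref{t3} and \eqref{PW}. The term $\eps X_{J\setminus\{j\}}P$ in
\eqref{t2} produces $i\eps\jx W_{\pi,J\setminus\{j\}}$ if $|J|\ge2$, and
$i\eps\jx\sum c_{J'}W_{\pi,J'}$ if $|J|=1$. This defines $\cC$. Every other term
has the form $O(\delta^{-1})W_{\pi,J'}$. The coefficients, so far defined on
$\Omega_\pi$, are extended by multiplying them by $\tilde\chi_\pi$. It remains
to account for $(\partial_t\chi_\pi)\eps^{(k-r)/2}X_JP$ and for $i\jx W_0a$.
Both are $O(\delta^{-1})$, and we include them in $\cR W$ by multiplying on the
right by $\cN W=\Id$.
\end{proof}

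\subsection{Energy estimates}

Let $E(t,t',\xi)$ be the fundamental matrix of
\[
\partial_tV=i(A(t,\xi)+B(t))V,\qquad E(t',t',\xi)=\Id.
\]
If $V$ is a solution, then by \eqref{key} the vector $U=WV$ satisfies
\[
\partial_tU=\big(i\jx\cM+i\eps_0\jx\,\cC+\cR+iWB\cN\big)U.
\]
The first matrix on the right is skew-Hermitian, and the others are
$O(\jx^{\sigma_0})$. Thus $\big|\partial_t|U|^2\big|\le C\jx^{\sigma_0}|U|^2$.
Since $C^{-1}|V|\le|U|\le C\jx^{\sigma_0}|V|$, we obtain
\begin{equation}\label{Ebound}
|E(t,t',\xi)|\le Ce^{C\jx^{1/s_0}},\qquad t,t'\in[0,T],\ \xi\in\R^n .
\end{equation}

\subsection{Conclusion of the proof of Theorems \ref{thm1} and \ref{thm2}}

A compactly supported function $\phi$ lies in $\gamma^s$, respectively
$\gamma^{(s)}$, if and only if $e^{\rho\jx^{1/s}}\widehat\phi$ is bounded for
some, respectively every, $\rho>0$. By \eqref{Ebound}, multiplication by $E$,
or by its first derivatives in $t$ and $t'$, preserves the first condition when
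$s<s_0$ and the second when $s\le s_0$.

The matrix $E(t,t',\zeta)$ is entire in $\zeta\in\C^n$, and Gronwall's lemma
gives $|E(t,t',\zeta)|\le Ce^{C|\zeta|}$. By the $L^2$ Paley--Wiener theorem,
$E(t,t',D)$ sends functions of the above classes supported in a unit ball to
functions supported in a concentric ball of fixed radius. The same is true of
$E(t,t',D)^*$. Hence a locally finite Gevrey partition of unity defines
$u(t)=E(t,0,D)g_0$ for every $g_0$ in $\gamma^s$ or $\gamma^{(s)}$, and duality
defines it for $g_0\in\mathcal D'_{(s)}$. This is a solution with the stated
regularity.

All the spaces involved embed in $\mathcal D'_{(s_0)}$. If $u$ is a solution
with values in this space and $\phi\in\gamma^{(s_0)}_c(\R^n)^m$, then
$t'\mapsto(u(t'),E(t,t',D)^*\phi)$ has derivative zero. So $u(0)=0$ implies
$u(t)=0$, which proves uniqueness.\qed

\begin{remark}\label{rem1}
With $\kappa=1$ and $r=m$, Theorems \ref{thm1} and \ref{thm2} give the two
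theorems of \cite{GR17} without \eqref{unif}, for Lipschitz $A$ and continuous
$B$. To compare with \eqref{KY}, note that each cluster of eigenvalues consists
locally of the roots of a monic polynomial of degree at most $r$ with
$C^\kappa$ coefficients. So, for real eigenvalues, (H1) and (H3) imply (H2)
with $\alpha=\kappa/r$, and we recover \eqref{KY}. Since $\nu<r$, we have
$s_0>1+\kappa/r$ as soon as $\alpha>\kappa/r$.
\end{remark}

\begin{remark}\label{rem2}
Coefficients which are better than Lipschitz are covered through $\alpha$. By
Wakabayashi \cite{Wak86}, the ordered roots of a monic hyperbolic polynomial of
degree $m$ with $C^\beta$ coefficients are locally H\"older of exponent
$\min\{1,\beta/m\}$, uniformly over compact sets of parameters. If $A(t,\xi)$
is hyperbolic and of class $C^\beta$ for $t$ in a neighbourhood of $[0,T]$, with
any $\beta>0$, Theorem \ref{thm1} therefore applies for
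\[
1<s<1+\min\Big\{\frac\beta m,\frac1{m-1}\Big\}.
\]
This is the range found in \cite{OT86} for scalar equations. In particular,
$A\in C^{m/(m-1)}$ suffices for Bronshtein's range $s<m/(m-1)$. It is remarked
in \cite{DKS04} that $A\in C^2$ suffices.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec3}

Put $\sigma=1/s$. By interpolation between (H1) and the bounds on the
$x$-derivatives, each $\partial_x^\beta A_j$ is H\"older in $t$ of any exponent
less than $\kappa$, uniformly in $x$. As $s_0$ is continuous in $\kappa$, we may
decrease $\kappa$ slightly and assume that all the $\partial_x^\beta A_j$ are of
class $C^\kappa$ in $t$. We still have $\sigma>\sigma_0\ge1/2$.

We need Bronshtein's theorem on roots \cite{Bro79}, in the following form
\cite[Theorem 2.2]{PR15}. Suppose that a monic polynomial of degree $m$ has only
real roots and coefficients of class $C^m$ on a closed ball. Then its ordered
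roots are Lipschitz on any smaller concentric ball, with a constant depending
only on $m$, the dimension, the radii and a bound for the $C^m$ norms. Writing
$z=(x,\omega)$, we deduce that
\begin{equation}\label{lip}
|\lambda_j(t,z)-\lambda_j(t',z')|\le C(|t-t'|^\alpha+|z-z'|),
\qquad |\omega|,|\omega'|\le2 .
\end{equation}

We denote by $\|\cdot\|_\ell$ the norm of the Sobolev space $H^\ell$. An
operator has order $p$ if it is bounded from $H^{\ell+p}$ to $H^\ell$ for all
$\ell$. All bounds are uniform in $t$.

\subsection{Conjugation by the Gevrey weight}

The next lemma is of a well-known type, see \cite{Kaj83} and
\cite[Proposition 2.1]{CNR19}. We include a proof because our coefficients need
not be constant at infinity.

\begin{lemma}\label{lem-conj}
Let $|\partial^\beta\phi|\le C_0^{|\beta|+1}\beta!^s$ on $\R^n$ and
$N(1-\sigma)\ge1$. There is $\rho_*>0$, depending only on $C_0,s,n$, such that,
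for $\Lambda(\xi)=\rho\jx^\sigma$, the operator
\[
e^{\Lambda(D)}\phi\,e^{-\Lambda(D)}
-\sum_{|\beta|<N}\frac1{\beta!}(D^\beta\phi)(x)\,(\nabla\Lambda(D))^\beta
\]
has order $-1$, uniformly in $|\rho|\le\rho_*$.
\end{lemma}

\begin{proof}
Put $X=\Lambda(\eta+\theta)-\Lambda(\eta)$ and
$Y=\theta\cdot\nabla\Lambda(\eta)$. On the Fourier side the operator has kernel
$(2\pi)^{-n}\widehat\phi(\theta)e(\theta,\eta)$, where $\theta=\xi-\eta$ and
\[
e=e^X-\sum_{j<N}\frac{Y^j}{j!}
=X^N\int_0^1\frac{(1-v)^{N-1}}{(N-1)!}e^{vX}dv+\sum_{j<N}\frac{X^j-Y^j}{j!}.
\]
We have $|X|\le|\rho||\theta|^\sigma$. By Taylor's formula and Peetre's
inequality, $X$, $Y$ and their $\theta$-derivatives are
$O(\lara\theta^2\lara\eta^{\sigma-1})$, while $X-Y$ and its $\theta$-derivatives
are $O(\lara\theta^4\lara\eta^{\sigma-2})$. Given $\ell$, the function
$\tilde e=\lara{\eta+\theta}^\ell\lara\eta^{1-\ell}e$ therefore satisfies
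\[
|\partial_\theta^\beta\tilde e|\le C\lara\theta^{C}e^{|\rho||\theta|^\sigma},
\qquad|\beta|\le n+1 .
\]
Take $\psi,\tilde\psi\in C_c^\infty(\R^n)$ with
$\sum_{k\in\mathbb Z^n}\psi(\cdot-k)=1$ and $\tilde\psi=1$ near the support of
$\psi$. Let $\phi_k=\psi(D-k)\phi$. For large $|k|$ the Gevrey bounds give
$\|\phi_k\|_{L^\infty}\le C^{j+1}j!^s|k|^{-j}$ for all $j$, and so
$\|\phi_k\|_{L^\infty}\le Ce^{-c|k|^\sigma}$. By Fourier inversion,
\[
\tilde\psi(\theta-k)\tilde e(\theta,\eta)=\int e^{iy\cdot\theta}e_k(y,\eta)\,dy,
\qquad |e_k(y,\eta)|\le C\lara y^{-n-1}\lara k^Ce^{|\rho||k|^\sigma}.
\]
The operator in the statement, composed with $\lara D^\ell$ on the left and
$\lara D^{1-\ell}$ on the right, is $\sum_k\int\phi_k(x+y)e_k(y,D)\,dy$. This is
bounded on $L^2$ if $|\rho|\le\rho_*:=c/2$.
\end{proof}

In particular, the coefficients of $L$ act boundedly on $H_\rho$ for
$|\rho|\le\rho_*$. We may assume $\rho_*\le1$.

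Let $0<\rho_0<\rho_*$ and $[t_0,t_1]\subset[0,T]$, and let $\rho(t)$ satisfy
\begin{equation}\label{rho}
\rho'(t)=-K\rho_0,\qquad|\rho(t)|\le\rho_0\qquad\text{on }[t_0,t_1].
\end{equation}
We extend $\rho$ to $\R$ by its endpoint values. The constant $K$ will be chosen
independently of $\rho_0$, and this is what makes the result global in time. We
call a constant \emph{absolute} if it does not depend on $\rho_0$, $K$ or
$\rho(\cdot)$. Other constants, including $R$, may depend on them.

Fix $N\ge\max\{m,1/(1-\sigma)\}$ and set
\[
\eps=\rho_0\jx^{\sigma-1},\qquad
F(t,z,y)=\sum_{|\beta|<N}\frac1{\beta!}\partial_x^\beta A(t,z)\,y^\beta .
\]
In place of \eqref{def-a} we now define
\begin{equation}\label{def-ax}
\begin{split}
a(t,x,\xi)&=F\big(t,z,-i\rho(t)\nabla\jx^\sigma\big),\\
\mu_j(t,x,\xi)&=\iint\lambda_j(t',z')\,\varphi_\delta(t-t')\,
\tilde\varphi_\eps(z-z')\,dt'dz',
\end{split}
\end{equation}
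where $\tilde\varphi_\eps$ is a standard mollifier on $\R^{2n}$ supported in the
ball of radius $\eps$. Note that $|\rho(t)\nabla\jx^\sigma|\le\eps$. With
$\Lambda=\rho(t)\lara D^\sigma$, Lemma \ref{lem-conj} gives
\begin{equation}\label{conj}
e^\Lambda\big(A(t,x,D)+B(t,x)\big)e^{-\Lambda}=\Op(\jx a)+R_0,
\qquad R_0\text{ of order }0 .
\end{equation}
We define $\Omega_\pi$, $\chi_\pi$, $\tilde\chi_\pi$, the matrices
\eqref{def-b}, $W$ and $\cM$ as in Section \ref{sec2}, with $x$ as an
additional variable. We take $R$ so large that, for $|\xi|>R$, we have
$\eps_0\le\eps$ and $\eps$ is small.

\subsection{Symbol estimates}

Let $S^\ell=S^\ell_{\sigma,1-\sigma}$ be the class of symbols $p$ with
\[
|\partial_x^\beta\partial_\xi^\gamma p|
\le C_{\beta\gamma}\jx^{\ell-\sigma|\gamma|+(1-\sigma)|\beta|}.
\]
Equivalently, every \emph{scaled derivative}
$\eps^{|\beta|}(\eps\jx)^{|\gamma|}\partial_x^\beta\partial_\xi^\gamma p$ is
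bounded by a multiple of $\jx^\ell$. Let $\Sigma^\ell$ be the set of
$p\in S^\ell$ with $\nabla_xp\in S^\ell$ and $\nabla_\xi p\in S^{\ell-1}$. Then
$S^\ell_{1,0}\subset\Sigma^\ell$ and
$\Sigma^\ell\Sigma^{\ell'}\subset\Sigma^{\ell+\ell'}$.

\begin{proposition}\label{prop-sym}
Proposition \ref{prop-reg} holds for the symbols \eqref{def-ax}, with
$O(\cdot)$ now referring to the function and to each of its scaled derivatives.
Moreover, $\mu_j\in\Sigma^0$, and the $|c_J|$ are bounded by an absolute
constant.
\end{proposition}

\begin{proof}
\emph{Proof of (i)--(iii).} The map $t\mapsto a(t)$ is of class $C^\kappa$ with
values in $S^0_{1,0}$. We have
\[
b-a=\int(a(t')-a(t))\varphi_\delta(t-t')\,dt',\qquad
\partial_tb=\int(a(t')-a(t))\varphi_\delta'(t-t')\,dt' .
\]
Each $\xi$-derivative falling on $\delta$ multiplies the bound for the $L^1$
norm of the kernel by $\jx^{-1}$. So the bounds for $b-a$ and $\partial_tb$ hold
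in the sense of $S_{1,0}$, and likewise at the scale $1/\jx$. Locally in
$(t,x,\xi)$ the contour defining $\Pi_I$ can be kept fixed. The bounds then pass
to the projections by the chain rule and the formula
\[
\Pi_I(b)-\Pi_I(a)=\int_0^1d\Pi_I(a+v(b-a))[b-a]\,dv.
\]

By \eqref{lip}, on the support of the kernel in \eqref{def-ax} we have
\[
|\lambda_j(t',z')-\lambda_j(t,z)|\le C(\eps_0+\eps),
\]
with $C$ absolute. A scaled derivative of positive order of this kernel has
integral zero and bounded $L^1$ norm. Hence the scaled derivatives of positive
order of $\mu_j$ are bounded by multiples of $\eps$, which means that
$\mu_j\in\Sigma^0$. The same argument with one more derivative in $t$ gives
$\partial_t\mu_j=O(\eps\delta^{-1})$.

\emph{Proof of (iv).} Let $k=|I|$, and identify the polynomials in $\tau$ of
degree less than $k$ with $\C^k$. Define $G:\C^{2^k-1}\to\C^k$ by
\[
Gc=\sum_{\emptyset\ne J\subset I}c_J\,\eps^{|J|}q_J .
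\]
The $q_J$ include monic polynomials of each degree $0,\dots,k-1$, with bounded
coefficients. So $G$ is onto, and
\begin{equation}\label{norm}
\|f\|_G:=\min\{|c|:Gc=f\}=|(GG^*)^{-1/2}f|\le C\eps^{-k}|f| .
\end{equation}
Let $\Phi(z,y)$ be the characteristic polynomial of the restriction of
$F(t,z,y)$ to the range of $\Pi_I(F(t,z,y))$. It is monic of degree $k$, smooth
in $z$ and holomorphic in $y$ near $0$, with bounded derivatives. For real $y$
we have $F(t,z,y)=A(t,x+y,\omega)+O(|y|^N)$, and therefore
\begin{equation}\label{yx}
\partial_y^\beta\Phi(z,0)=\partial_x^\beta\Phi(z,0),\qquad|\beta|<N .
\end{equation}

Fix a point of $\Omega_\pi$, and freeze $\eps$, the $\mu_j$ and $G$ at this
point. We claim that, with absolute constants,
\begin{equation}\label{claim}
\big\|\partial_{z,y}^\gamma\big(q_\emptyset-\Phi(z,y)\big)\big\|_G
\le C_\gamma\eps^{-|\gamma|}\qquad\text{for all $\gamma$ and all }
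y\in\C^n,\ |y|\le\eps .
\end{equation}
This is a version of Bronshtein's inequalities for hyperbolic polynomials
\cite{Bro80}. For $|\gamma|\ge k$ it follows from \eqref{norm}. For
$\zeta\in\R^{2n}$ with $|\zeta|\le1$ we have
\[
\Phi(z+\eps\zeta,0)-q_\emptyset
=\sum_{\emptyset\ne J\subset I}
\Big(\prod_{j\in J}\big(\mu_j-\lambda_j(t,z+\eps\zeta)\big)\Big)q_J ,
\]
and this is bounded in $\|\cdot\|_G$ by \eqref{lip}. By \eqref{norm}, its
Taylor polynomial of degree $k-1$ in $\zeta$ is bounded in $\|\cdot\|_G$ on the
unit ball as well. The coefficients of a polynomial of given degree are fixed
linear combinations of finitely many of its values on that ball. This proves
\eqref{claim} at $y=0$ for the $z$-derivatives of order less than $k$, and then
by \eqref{yx} for all derivatives of order less than $k$. Taylor's formula in
$y$, with the remainder of order $k-|\gamma|$ estimated by \eqref{norm},
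completes the proof of \eqref{claim}.

Now let the point vary, and put
\[
f=q_\emptyset-\Phi\big(z,-i\rho(t)\nabla\jx^\sigma\big),\qquad
c=G^*(GG^*)^{-1}f .
\]
By the Cayley--Hamilton theorem $q_\emptyset(a)\Pi=f(a)\Pi$. Since $Gc=f$, the
identity in (iv) holds. Also $|c|=\|f\|_G$, which by \eqref{claim} is at most an
absolute constant.

It remains to bound the scaled derivatives of $c$. When a scaled derivative of
positive order falls on a factor $\tau-\mu_j$ of $q_J$, it replaces this factor
by a scalar bounded by $C\eps$. So all the scaled derivatives of the columns
$\eps^{|J|}q_J$ of $G$ are bounded in $\|\cdot\|_G$, and so are those of
positive order of $q_\emptyset$. By \eqref{claim} and the chain rule the same
holds for $f$, because $\omega$ and $\nabla\jx^\sigma$ belong to $S^0_{1,0}$.

Let $Q$ be the value of $(GG^*)^{-1/2}$ at a given point. Replacing $(G,f)$ by
$(QG,Qf)$ does not change the function $c$. After this replacement we have
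$GG^*=\Id$ at the given point, and all the scaled derivatives of $G$ and $f$ are
bounded there in the Euclidean norm. Differentiating $G^*(GG^*)^{-1}f$, we see
that the scaled derivatives of $c$ are bounded at that point, uniformly with
respect to the point.
\end{proof}

The proof of Proposition \ref{prop-red} involves only sums and products of the
quantities in Proposition \ref{prop-reg}, of powers of $\eps$ and $\jx$, of the
cut-offs, and of $(\Id+\Pi^\flat-P)^{-1}$. It therefore applies with the new
meaning of $O(\cdot)$. In addition, $W$ is a polynomial in the $\mu_j$ with
coefficients in $S^{\sigma_0}_{1,0}$. So $\cN W=\Id$ and \eqref{key} hold, with
\begin{equation}\label{classes}
W\in\Sigma^{\sigma_0},\quad\cM\in\Sigma^0,\quad\cN,\cC\in S^0,\quad
\cR\in S^{\sigma_0},\quad|\cC|\le K_0,
\end{equation}
where $K_0$ is absolute.

\subsection{Energy estimates}

\begin{proposition}\label{prop-en}
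Let $K\ge K_0+2$ and let $\rho$ satisfy \eqref{rho}. If
$u\in C^1([t_0,t_1],H_{\tilde\rho})$ for some $\tilde\rho>\rho(t_0)$, then
\[
\|e^\Lambda u(t)\|_0\le C\|e^\Lambda u(t_0)\|_1
+C\int_{t_0}^t\|e^\Lambda Lu(t')\|_1\,dt',\qquad t_0\le t\le t_1 .
\]
\end{proposition}

\begin{proof}
Since $\sigma>1-\sigma$, the standard calculus \cite{Kum81} applies in the
classes $S^\ell$. The expansion
$\sum_\gamma\partial_\xi^\gamma p\,D_x^\gamma q/\gamma!$ of the symbol of a
product shows that, for $q\in\Sigma^{\ell'}$,
\begin{equation}\label{comp}
\Op(p)\Op(q)-\Op(pq)\ \text{ has order }\
\begin{cases}\ell+\ell'-\sigma&\text{if }p\in S^\ell,\\
\ell+\ell'-1&\text{if }p\in\Sigma^\ell.\end{cases}
\end{equation}
Put $v=e^\Lambda u$ and $U=\Op(W)v$. Both are of class $C^1$ with values in
every $H^\ell$. From $\cN W=\Id$ and \eqref{comp} we get
$\|v\|_\ell\le C\|U\|_\ell+C\|v\|_{\ell+\sigma_0-\sigma}$. The block $W_0$ gives
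$\|v\|_{\ell-1}\le\|U\|_\ell$. By interpolation,
\begin{equation}\label{vU}
\|v\|_\ell\le C_\ell\|U\|_\ell\qquad\text{for every }\ell .
\end{equation}

By \eqref{conj},
\[
\partial_tv=-K\rho_0\lara D^\sigma v+i\Op(\jx a)v+iR_0v+ie^\Lambda Lu .
\]
By \eqref{classes} and \eqref{comp}, the operators
\[
\Op(W)R_0,\qquad \Op(W)\Op(\jx a)-\Op(\jx Wa),\qquad\Op(pW)-\Op(p)\Op(W)
\]
have order $\sigma_0$, where $p$ is any of the symbols $\jx\cM\in\Sigma^1$ and
$\jx^\sigma,\jx^\sigma\cC,\cR\in S^\sigma$. Using \eqref{key} and
$\eps\jx=\rho_0\jx^\sigma$, we find
\[
\partial_tU=\Op\big(i\jx\cM+\rho_0\jx^\sigma(i\cC-K)+\cR\big)U
+R_1v+i\Op(W)e^\Lambda Lu,
\]
with $R_1$ of order $\sigma_0$.

Since $\jx\cM\in\Sigma^1$ is real and diagonal, the expansion of the adjoint
shows that $\Op(\jx\cM)-\Op(\jx\cM)^*$ has order $1-\sigma<\sigma_0$. The
Hermitian part of $\jx^\sigma(K-1-i\cC)$ is at least $\jx^\sigma$, so it has a
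Hermitian square root in $S^{\sigma/2}$. The calculus gains $2\sigma-1$ orders,
and we get the G\aa rding inequality
\[
\mathrm{Re}\big(\Op(\jx^\sigma(K-1-i\cC))U,U\big)\ge-C\|U\|^2_{(1-\sigma)/2}.
\]
Together with \eqref{vU}, these facts give
\[
\frac12\frac d{dt}\|U\|_0^2\le-\rho_0\|U\|_{\sigma/2}^2+C\|U\|_{\sigma_0/2}^2
+C\|e^\Lambda Lu\|_1\|U\|_0 .
\]
As $\sigma_0<\sigma$, the sum of the first two terms on the right is at most
$C\|U\|_0^2$. We conclude by Gronwall's lemma, \eqref{vU}, and
$\|U\|_0\le C\|v\|_1$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm3}}

After reversing time and changing the sign, $L^*$ satisfies the same hypotheses
as $L$. We fix $K$ and $\rho_*$ valid for both operators, and divide $[0,T]$
into finitely many intervals $[t_0,t_1]$ of length at most $1/(2K)$. On each of
them we use $\rho(t)=\rho_0(1-K(t-t_0))$, which takes values in
$[\rho_0/2,\rho_0]$. Uniqueness follows from Proposition \ref{prop-en} with
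$\rho_0$ small.

For existence, let $g\in H_{\rho_0}$ and $f\in C([t_0,t_1],H_{\rho_0})$. We
apply Proposition \ref{prop-en} to $L^*$, backwards in time, with the weight
$-\rho(t)$. For $\phi\in C^1([t_0,t_1],H^\infty)$ with $\phi(t_1)=0$ we obtain
\[
\sup_t\|\phi(t)\|_{H_{-\rho_0}}\le C\|L^*\phi\|_{L^2([t_0,t_1],H_{-\rho_0/3})}.
\]
By the Hahn--Banach theorem there is $u\in L^2([t_0,t_1],H_{\rho_0/3})$ such
that, for all these $\phi$,
\[
\int_{t_0}^{t_1}(u,L^*\phi)\,dt=\int_{t_0}^{t_1}(f,\phi)\,dt-i(g,\phi(t_0)).
\]
Thus $Lu=f$. It follows that $\partial_tu$ is square integrable and $u$ is
continuous with values in $H_{\rho'}$, for every $0<\rho'<\rho_0/3$, and that
$u(t_0)=g$. The function $(A+B)u$ is continuous with values in $L^2$ and bounded
in each of these spaces, hence continuous in each of them by interpolation. So
$u\in C^1([t_0,t_1],H_{\rho_0/4})$. Since $K$ does not depend on $\rho_0$, we
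can continue on the next interval with $\rho_0/4$ in place of $\rho_0$, and we
reach $T$ in finitely many steps.\qed

\section{Proof of Theorem \ref{thm4}}\label{sec4}

As in the examples of \cite{CDGS79,CJS83} for second order equations, we place
faster and faster resonant oscillations on a sequence of disjoint intervals. We
write $A(t,\xi)=A(t)\xi$ and $\xi_k=2^k$. Our aim is to construct $A$,
satisfying (H1)--(H3), such that
\begin{equation}\label{growth}
|E(t_k',t_k,\xi_k)|\ge\exp\big(ck^{-3}\xi_k^{\sigma_0}\big)
\qquad\text{for large }k,
\end{equation}
where $t_k,t_k'\to0$. It is enough to do so with a matrix of size at most $m$,
since we can then add a constant diagonal block with large, distinct real
entries.

The number $\delta_k$ will be either $\xi_k^{-\sigma_0}$ or $\xi_k^{-1}$. Put
\[
n_k=\lfloor k^{-3}\delta_k^{-1}\rfloor,\qquad t_k=1/k,\qquad
t_k'=t_k+2\pi n_k\delta_k .
\]
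We consider only large $k$, so that the intervals
$[t_k-\delta_k,t_k'+\delta_k]$ are disjoint. On $[t_k,t_k']$ we use the variable
$\theta=(t-t_k)/\delta_k$. Given $\beta>0$ and a smooth $2\pi$-periodic function
$\phi$, let $h_{\beta,\phi}$ be the continuous function which equals
$\delta_k^\beta\phi(\theta)$ on each $[t_k,t_k']$, is affine on the adjacent
intervals of length $\delta_k$, and vanishes elsewhere. Its $k$-th piece is
$O(\delta_k^\beta)$ and has Lipschitz constant $O(\delta_k^{\beta-1})$. Hence
$h_{\beta,\phi}$ is H\"older of exponent $\min\{\beta,1\}$.

We denote by $F_{i,j}$ the matrix units, and by $N_l$ the nilpotent Jordan block
of size $l$ with ones above the diagonal. Each change of unknown below takes the
same value at $t_k$ and $t_k'$, so it preserves the spectrum of
$E(t_k',t_k,\xi_k)$. By \eqref{s0} there are three cases.

\subsection{Oscillating eigenvalues}
Suppose that $s_0=1+\alpha$, and take $\delta_k=\xi_k^{-\sigma_0}$. Let
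$p(\tau)=\prod_{j=1}^r(\tau-j)$. For small real $v$, the polynomial $p-v$ has
simple real roots $\tau_j(v)$, smooth in $v$, with $\tau_j(0)=j$. Since
$\delta_k$ decays exponentially, there is a Lipschitz function $e(t)\ge0$ equal
to $\delta_k^\alpha$ on each $[t_k,t_k']$. For small $\eta>0$, let $A(t)$ be the
companion matrix (with ones above the diagonal) of
\[
\prod_{j=1}^r\big(\tau-je(t)\big)-h_{r\alpha,\,\eta\sin}(t).
\]
It satisfies (H1), because $r\alpha\ge\kappa$. Its eigenvalues are
$je+h_{\alpha,\phi_j}$, with $\phi_j(\theta)=\tau_j(\eta\sin\theta)-j$. So (H2)
and \eqref{unif} hold.

On $[t_k,t_k']$ substitute $V_j=\delta_k^{\alpha(j-1)}Y_j$ in
$\partial_tV=i\xi_kAV$. Since $\xi_k\delta_k^{1+\alpha}=1$, we get
\[
\partial_\theta Y=i\big(A_0+\eta\sin\theta\,F_{r,1}\big)Y,
\]
where $A_0$ is the companion matrix of $p$. As $e^{2\pi iA_0}=\Id$, the
monodromy matrix is $\Gamma(\eta)=\Id+\eta\Gamma_1+O(\eta^2)$, with
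\[
\Gamma_1=i\int_0^{2\pi}\sin\theta\;e^{-i\theta A_0}F_{r,1}e^{i\theta A_0}\,d\theta .
\]
In the eigenbasis $(1,j,\dots,j^{r-1})^T$, $1\le j\le r$, of $A_0$, every entry
in the $j$-th row of $F_{r,1}$ equals $1/p'(j)$. So the only nonzero entries of
$\Gamma_1$ in this basis are $(\Gamma_1)_{j,j\pm1}=\mp\pi/p'(j)$, and
\[
\tr\Gamma_1=0,\qquad
\tr\Gamma_1^2=-2\pi^2\sum_{j=1}^{r-1}\frac1{p'(j)p'(j+1)}>0 .
\]
Thus $\Gamma_1$ has an eigenvalue with positive real part. For a fixed small
$\eta>0$, the matrix $\Gamma(\eta)$ then has an eigenvalue of modulus greater
than $1$. Since $E(t_k',t_k,\xi_k)$ is similar to $\Gamma(\eta)^{n_k}$, we
obtain \eqref{growth}.

\subsection{An oscillating Jordan block}
Suppose that $s_0=1+\kappa/(r-1)$, and take $\delta_k=\xi_k^{-\sigma_0}$. Let
$F=F_{r,1}$, so that $F^2=0$. With $\eta\in\R$ and an integer $l\ge1$ to be
chosen, put
\[
A=(\Id+hF)N_r(\Id-hF),\qquad h=h_{\kappa,\phi},\qquad
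\phi(\theta)=\eta\,l^{-1}\sin l\theta .
\]
This matrix is real, nilpotent and satisfies (H1), so (H2) and \eqref{unif} are
trivial. The substitution $V=(\Id+hF)\tilde V$ gives
$\partial_t\tilde V=(i\xi_kN_r-h'F)\tilde V$. Now put
$\tilde V_j=(i\xi_k\delta_k)^{1-j}Y_j$. Since
$\xi_k^{r-1}\delta_k^{r-1+\kappa}=1$, we get
\[
\partial_\theta Y=\big(N_r+z\cos l\theta\;F\big)Y,\qquad z=-i^{r-1}\eta .
\]
Let $\Delta(z)$ be the trace of the monodromy matrix of this system. It is an
entire function of $z$, and conjugation by $\diag(|z|^{j/r})$ shows that
$|\Delta(z)|\le Ce^{C|z|^{1/r}}$. By the Picard series, the coefficient of $z^2$
in $\Delta$ is
\[
\iint_{0<\theta'<\theta<2\pi}w(\theta-\theta')\cos l\theta\cos l\theta'
\,d\theta'd\theta=\frac\pi2\int_0^{2\pi}w(\theta)\cos l\theta\,d\theta,
\]
where
\[
w(\theta)=\tr\big(Fe^{\theta N_r}Fe^{(2\pi-\theta)N_r}\big)
=\frac{\theta^{r-1}(2\pi-\theta)^{r-1}}{(r-1)!^2}.
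\]
Here we used that the periodic extension of $w$ is even. It is not constant, so
we can choose $l$ for which this coefficient is nonzero.

Then $\Delta$ is a nonconstant entire function of order less than $1$. By the
Phragm\'en--Lindel\"of principle in the two half-planes and Liouville's theorem,
it is unbounded on the line $i^{r-1}\R$. Choose $\eta$ with $|\Delta(z)|>r$. The
monodromy matrix then has an eigenvalue of modulus greater than $1$, and
\eqref{growth} follows as before.

\subsection{Resonance between two Jordan blocks}
In the remaining case $s_0=1+\kappa/\nu$ with $\nu=d/2-\kappa>r-1$. Then
$\sigma_0=1-2\kappa/d$ and $r<d\le2r$. Take $\delta_k=\xi_k^{-1}$ and
$h=h_{\kappa,\phi}$ with $\phi(\theta)=e^{i\theta}$. Let $F=F_{r,r+1}$ and
$F'=F_{d,1}$, and put
\[
A=S\,\diag(N_r+\Id,\,N_{d-r})\,S^{-1},\qquad S=\Id+hF+\bar hF' .
\]
Since $F^2=F'^2=F'F=0$, we have
\[
S^{-1}=(\Id-hF)(\Id-\bar hF'),\qquad
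S^{-1}\partial_tS=h'F+\bar h'F'-h\bar h'FF' .
\]
So $A$ satisfies (H1), and it has two constant eigenvalues, each of multiplicity
at most $r$. On $[t_k,t_k']$ substitute
$V=S\,\diag(e^{i\theta}\Id_r,\Id_{d-r})Y$. With $\eta_k=\xi_k^{-\kappa}$ we get
$\partial_tY=i\xi_kQ_kY$, where
\[
Q_k=\diag(N_r,N_{d-r})-\eta_kF+\eta_kF'-\eta_k^2FF'
\]
is constant. Its characteristic polynomial is $\tau^d+\eta_k^2$ if $d>r+1$, and
$\tau^d+\eta_k^2\tau+\eta_k^2$ if $d=r+1$. In both cases it has a root
$\eta_k^{2/d}(e^{-i\pi/d}+o(1))$. Hence $i\xi_kQ_k$ has an eigenvalue with real
part at least $c\,\xi_k^{\sigma_0}$. Since $t_k'-t_k\ge k^{-3}$ for large $k$,
this proves \eqref{growth}. This case does not occur when $r=m$.

\subsection{Conclusion of the proof of Theorem \ref{thm4}}

The trace of $A$ is real, so $|\det E|=1$ and $|E^{-1}|\le|E|^{m-1}$. Therefore
\[
|E(t_k',t_k,\xi_k)|\le|E(t_k',0,\xi_k)|\,|E(t_k,0,\xi_k)|^{m-1}.
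\]
By \eqref{growth} there are $t_k^*\in\{t_k,t_k'\}$ and unit vectors $v_k$ with
$|E(t_k^*,0,\xi_k)v_k|\ge\exp(c'k^{-3}\xi_k^{\sigma_0})$. The function
\[
g_0(x)=\sum_k\exp\big(-k^{-4}\xi_k^{\sigma_0}\big)e^{i\xi_kx}v_k
\]
is $2\pi$-periodic and belongs to $\gamma^{(s)}(\R)^m$ for every $s>s_0$.

Suppose that $u\in C^1([0,T'],\mathcal D'_{(s)}(\R)^m)$ solves \eqref{CP} for
some $s>s_0$. By the uniqueness in $\mathcal D'_{(s_0)}$ from Theorem
\ref{thm2}, $u$ is $2\pi$-periodic in $x$. Its Fourier coefficients are
$u_j(t)=\lara{u(t),\chi e^{-ijx}}$, where $\chi\in\gamma_c^{(s_0)}(\R)$ and
$\sum_l\chi(x+2\pi l)=1/(2\pi)$. The family $\{u(t)\}$ is equicontinuous, so
$|u_j(t)|\le Ce^{C|j|^{1/s}}$ uniformly in $t$. On the other hand
$u_j(t)=E(t,0,j)u_j(0)$, and hence for large $k$
\[
|u_{\xi_k}(t_k^*)|\ge\exp\big((c'k^{-3}-k^{-4})\,2^{k/s_0}\big).
\]
Since $1/s<1/s_0$, this is a contradiction.\qed

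\begin{thebibliography}{CDGS79}

\bibitem[Bro79]{Bro79}
M.~D. Bronshtein.
\newblock Smoothness of roots of polynomials depending on parameters.
\newblock {\em Sibirsk. Mat. Zh.}, 20:493--501, 1979.

\bibitem[Bro80]{Bro80}
M.~D. Bronshtein.
\newblock The Cauchy problem for hyperbolic operators with characteristics of
variable multiplicity.
\newblock {\em Trudy Moskov. Mat. Obshch.}, 41:83--99, 1980.

\bibitem[CDGS79]{CDGS79}
F.~Colombini, E.~De~Giorgi, and S.~Spagnolo.
\newblock Sur les \'equations hyperboliques avec des coefficients qui ne
d\'ependent que du temps.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 6:511--559, 1979.

\bibitem[CJS83]{CJS83}
F.~Colombini, E.~Jannelli, and S.~Spagnolo.
\newblock Well-posedness in the Gevrey classes of the Cauchy problem for a
nonstrictly hyperbolic equation with coefficients depending on time.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 10:291--312, 1983.

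\bibitem[CK02]{CK02}
F.~Colombini and T.~Kinoshita.
\newblock On the Gevrey well posedness of the Cauchy problem for weakly
hyperbolic equations of higher order.
\newblock {\em J. Differential Equations}, 186:394--419, 2002.

\bibitem[CM18]{CM18}
F.~Colombini and G.~M\'etivier.
\newblock The Cauchy problem for weakly hyperbolic systems.
\newblock {\em Comm. Partial Differential Equations}, 43:25--46, 2018.

\bibitem[CNR19]{CNR19}
F.~Colombini, T.~Nishitani, and J.~Rauch.
\newblock Weakly hyperbolic systems by symmetrization.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 19:217--251, 2019.
Numbering as in arXiv:1508.03945.

\bibitem[DKS04]{DKS04}
P.~D'Ancona, T.~Kinoshita, and S.~Spagnolo.
\newblock Weakly hyperbolic systems with H\"older continuous coefficients.
\newblock {\em J. Differential Equations}, 203:64--81, 2004.

\bibitem[DS98]{DS98}
P.~D'Ancona and S.~Spagnolo.
\newblock Quasi-symmetrization of hyperbolic systems and propagation of the
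analytic regularity.
\newblock {\em Boll. Unione Mat. Ital. Sez. B (8)}, 1:169--185, 1998.

\bibitem[GJ17]{GJ17}
C.~Garetto and C.~J\"ah.
\newblock Well-posedness of hyperbolic systems with multiplicities and smooth
coefficients.
\newblock {\em Math. Ann.}, 369:441--485, 2017.

\bibitem[GR12]{GR12}
C.~Garetto and M.~Ruzhansky.
\newblock On the well-posedness of weakly hyperbolic equations with
time-dependent coefficients.
\newblock {\em J. Differential Equations}, 253:1317--1340, 2012.

\bibitem[GR17]{GR17}
C.~Garetto and M.~Ruzhansky.
\newblock On hyperbolic systems with time dependent H\"older characteristics.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 196:155--164, 2017. arXiv:1509.01603.

\bibitem[Jan84]{Jan84}
E.~Jannelli.
\newblock Linear Kovalevskian systems with time-dependent coefficients.
\newblock {\em Comm. Partial Differential Equations}, 9:1373--1406, 1984.

\bibitem[Jan89]{Jan89}
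E.~Jannelli.
\newblock On the symmetrization of the principal symbol of hyperbolic equations.
\newblock {\em Comm. Partial Differential Equations}, 14:1617--1634, 1989.

\bibitem[Kaj83]{Kaj83}
K.~Kajitani.
\newblock Local solution of Cauchy problem for nonlinear hyperbolic systems in
Gevrey classes.
\newblock {\em Hokkaido Math. J.}, 12:434--460, 1983.

\bibitem[KY06]{KY06}
K.~Kajitani and Y.~Yuzawa.
\newblock The Cauchy problem for hyperbolic systems with H\"older continuous
coefficients with respect to the time variable.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 5:465--482, 2006.

\bibitem[Kum81]{Kum81}
H.~Kumano-go.
\newblock {\em Pseudo-differential operators}.
\newblock MIT Press, 1981.

\bibitem[Nis83]{Nis83}
T.~Nishitani.
\newblock Sur les \'equations hyperboliques \`a coefficients h\"old\'eriens en
$t$ et de classe de Gevrey en $x$.
\newblock {\em Bull. Sci. Math. (2)}, 107:113--138, 1983.

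\bibitem[OT86]{OT86}
Y.~Ohya and S.~Tarama.
\newblock Le probl\`eme de Cauchy \`a caract\'eristiques multiples dans la
classe de Gevrey (coefficients h\"old\'eriens en $t$).
\newblock In {\em Hyperbolic equations and related topics (Katata/Kyoto, 1984)},
pages 273--306. Academic Press, 1986.

\bibitem[PR15]{PR15}
A.~Parusi\'nski and A.~Rainer.
\newblock A new proof of Bronshtein's theorem.
\newblock {\em J. Hyperbolic Differ. Equ.}, 12:671--688, 2015. arXiv:1309.2150.

\bibitem[Pey63]{Pey63}
G.~Peyser.
\newblock Energy inequalities for hyperbolic equations in several variables
with multiple characteristics and constant coefficients.
\newblock {\em Trans. Amer. Math. Soc.}, 108:478--490, 1963.

\bibitem[Wak86]{Wak86}
S.~Wakabayashi.
\newblock Remarks on hyperbolic polynomials.
\newblock {\em Tsukuba J. Math.}, 10:17--28, 1986.

\bibitem[Yuz05]{Yuz05}
Y.~Yuzawa.
\newblock The Cauchy problem for hyperbolic systems with H\"older continuous
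coefficients with respect to time.
\newblock {\em J. Differential Equations}, 219:363--374, 2005.

\end{thebibliography}

\end{document}
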